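# Prescribing the mixing local minima of the entropy contrast for blind source separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which finite sets of directions can be the set of local minima of the entropy contrast in blind source separation (BSS). There are two main results. First, every non-Gaussian source of finite variance and finite entropy gives a strict local minimum, with no smoothness assumption. Second, this is the only constraint besides evenness. For any number of sources, every finite set that contains the source directions and is invariant under $w\mapsto-w$ is *exactly* the set of local minima for some sources. These sources can be taken strongly log-concave and arbitrarily close to Gaussian, so multimodality places no restriction on where spurious minima can occur. The proof uses an entropy approximator for rapidly oscillating perturbations of the Gaussian. It also shows that, away from the coordinate hyperplanes, the contrast can approximate any smooth even function up to an affine change of scale.

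**Keywords.** Blind source separation. Independent component analysis. Entropy. Spurious minima. Log-concave densities.

## I. Introduction

In BSS one observes $\mathbf X=\mathbf{AS}$, where $\mathbf A$ is an unknown invertible matrix and $\mathbf S=(S_1,\dots,S_K)^{\rm T}$, $K\ge2$, has independent components. The sources $S_i$ are sought by minimizing a contrast [1], usually by a descent method. A local minimum is called *non-mixing* if it recovers sources and *mixing* otherwise. Throughout, the sources are centered, with unit variance and finite differential entropy $H$.

### A. Deflation and symmetric contrasts

- The deflation approach extracts one source by minimizing $H(w\mathbf S)$ over the unit sphere $\mathcal S$ of row vectors. The non-mixing directions are $\pm e_1,\dots,\pm e_K$.
- The symmetric approach minimizes $C(\mathbf B)=\sum_kH(Y_k)-\log|\det\mathbf B|$, where $\mathbf Y=\mathbf{BX}$.

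We study the first contrast and return to the second in Section V. Let $\Phi$ be the standard Gaussian density. The local minima of $H(w\mathbf S)$ are the local maxima of the negentropy
$$D(w)=H(\Phi)-H(w\mathbf S).$$

### B. Related works

- *Non-mixing minima.* Vrins, Pham and Verleysen [2] obtained a local minimum at each non-Gaussian source from a Taylor expansion involving the score function and its derivative. Such expansions, with the Fisher information as coefficient, appear under regularity assumptions in [3], [4], [5].

- *Mixing minima for multimodal sources.* Extending an example in [6], the main result of [2] gives mixing minima when each source is a discrete variable plus a small Gaussian noise. They lie near directions in which atoms of the discrete mixture merge.

- *Mixing minima for log-concave sources.* Ball, Nayar and Tkocz [7] conjectured that $t\mapsto H(\sqrt tS_1+\sqrt{1-t}S_2)$ is concave for i.i.d. log-concave sources. Concavity holds for Gaussian scale mixtures [8], but Luo [9] recently disproved the conjecture. He constructs symmetric, strongly log-concave, nearly Gaussian examples whose entropy is smaller at $t=1/2$ than at nearby fixed weights. This implies a mixing minimum for $K=2$, and it is the closest result to ours.

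These works exhibit mixing minima. To our knowledge, none determines which sets of minima are possible.

### C. Objectives and organization of the paper

Fix $n\ge2$ and $0<\eta<1$. Call the sources *$(n,\eta)$-nearly Gaussian* if each is non-Gaussian, has the same first $n$ moments as $\Phi$, and has a smooth positive density $p_i$ with
$$\Big|\frac{d^l}{dz^l}\log\frac{p_i(z)}{\Phi(z)}\Big|\le\eta\qquad(z\in\mathbb R,\ 0\le l\le n).$$
Such densities are strongly log-concave, hence unimodal.

Section II removes the regularity assumptions from the non-mixing result of [2]. Section III develops the approximator. Section IV proves the main result, Theorem 2: *a finite set is the set of local minima for some non-Gaussian sources if and only if it is invariant under $w\mapsto -w$ and contains every $e_j$, and nearly Gaussian sources then suffice.* The theorem also classifies the finite sets that arise from symmetric sources and, in the setting of [9], from two i.i.d. symmetric sources. Section V gives consequences for algorithms. The lemmas are proved in the Appendix.

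Two devices used here are already in [9]: making the product of high-frequency perturbations dominate their linear effect, and restoring moments by a small finite-dimensional correction. Hermite analysis of entropy near the Gaussian is also used in [10]. What we add is the superposition of many scales to synthesize a given function, and a derivative estimate up to the coordinate hyperplanes that excludes all unwanted minima.

## II. Non-mixing local minima without regularity assumptions

For nonempty $I\subseteq\{1,\dots,K\}$, let $\mathcal S_I$ be the set of unit vectors vanishing outside $I$. The *face* $\mathcal S_I^\circ$ consists of those with support exactly $I$. The faces partition $\mathcal S$.

### A. A lower bound on the entropy increase

We use the variational form of the Fisher information [11]:
$$J(X)=\sup_{\varphi\in C_c^\infty(\mathbb R)}\{2\,\mathrm E\varphi'(X)-\mathrm E\varphi(X)^2\}\in[0,\infty].$$
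Let $X$ be centered with unit variance and density $p$. Smooth truncations of $x+t\varphi(x)$ give
$$J(X)\ge1+2t\,\mathrm E[\varphi'(X)-X\varphi(X)]-t^2\,\mathrm E\varphi(X)^2 .$$
Hence $J(X)\ge1$. Equality forces $p'=-xp$ in the sense of distributions, so that $X$ is Gaussian.

**Theorem 1.** *Let $w^*\in\mathcal S_I$, where $|I|<K$. For $w\notin\mathcal S_I$ near $w^*$, write $w=\sqrt{1-t^2}\,u+tz$ with $u\in\mathcal S_I$, $z\in\mathcal S_{I^c}$ and $t>0$. Then*
$$\liminf_{w\to w^*}\frac{H(w\mathbf S)-H(u\mathbf S)}{t^2}\ge\frac{J(w^*\mathbf S)-1}2. \tag{1}$$

*Proof.* Take a sequence $w\to w^*$. Passing to a subsequence, assume $z\to z^*$. Put $s=t/\sqrt{1-t^2}$, $Y=u\mathbf S+s\,z\mathbf S$ and $\mathbf S'=(S_i)_{i\notin I}$. With $\mathcal I$ denoting mutual information,
$$H(w\mathbf S)-H(u\mathbf S)=\tfrac12\log(1-t^2)+\mathcal I(\mathbf S';Y).$$

Let $\varphi\in C_c^\infty$, let $V$ be a bounded centered function of $\mathbf S'$, and let $V'$ be a copy of $V$ independent of $Y$. The Donsker–Varadhan inequality states that the divergence of $P$ from $Q$ is at least $\mathrm E_Ph-\log\mathrm E_Qe^h$ for bounded $h$. Together with $\log x\le x-1$, it gives
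$$\mathcal I(\mathbf S';Y)\ge s\,\mathrm E[V\varphi(Y)]-\mathrm E[e^{sV'\varphi(Y)}-1].$$

We have $\mathrm E[V\varphi(u\mathbf S)]=0$. The quotient $[\varphi(Y)-\varphi(u\mathbf S)]/s$ is bounded by $\|\varphi'\|_\infty|\mathbf S|$ and tends to $(z^*\mathbf S)\varphi'(w^*\mathbf S)$. By dominated convergence and $\mathrm EV'=0$,
$$\liminf s^{-2}\mathcal I(\mathbf S';Y)\ge\mathrm E[V\,z^*\mathbf S]\,\mathrm E\varphi'(w^*\mathbf S)-\tfrac12\mathrm EV^2\,\mathrm E\varphi(w^*\mathbf S)^2 .$$
Let $V\to z^*\mathbf S$ in $L^2$, and take the supremum over $\varphi$. ∎

**Corollary 1.** *Suppose all sources are non-Gaussian. A point of $\mathcal S_I$ is a (strict) local minimum of $H(w\mathbf S)$ on $\mathcal S$ if and only if it is one on $\mathcal S_I$. In particular, every $\pm e_j$ is a strict local minimum.*

*Proof.* By Cramér's theorem, a sum of independent variables is Gaussian only if each summand is. Thus the right side of (1) is positive, and $H(w\mathbf S)>H(u\mathbf S)$ for $w\notin\mathcal S_I$ near $w^*$. ∎

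For the conclusion at $\pm e_j$, only $S_j$ needs to be non-Gaussian.

### B. Examples

*Example 1.* If the sources outside $I$ are Gaussian, de Bruijn's identity gives $\mathcal I(\mathbf S';Y)\le s^2J(u\mathbf S)/2$. So (1) is sharp at $w^*=e_j$.

*Example 2.* In general, (1) cannot be upgraded to a second-order expansion. Let $S_1$ be smooth, supported in $[-c,c]$, with $J(S_1)<\infty$. Let $S_2$ be a bounded uniform variable plus an independent variable $U$. Here $U$ equals $\pm z_k$, $z_k=e^{k^3}$, with probabilities proportional to $(kz_k)^{-2}$, and is zero otherwise.

For $s=4c/z_k$ and large $k$, the events $|S_1+sS_2|>2c$ and $|U|\ge z_k$ coincide. The binary entropy of this event, which has order $ks^2$, is therefore a lower bound for $\mathcal I(S_2;S_1+sS_2)$. The quotient in (1) is unbounded.

## III. Entropy approximator for nearly Gaussian sources

### A. Informal derivation

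Let $p_i=\Phi(1+v_i)$, and let $G$ be a standard Gaussian vector. The density of $w\mathbf S$ is $\Phi(1+g)$, where
$$1+g(w,y)=\mathrm E\Big[\prod_i(1+v_i(G_i))\,\Big|\,w\cdot G=y\Big]. \tag{2}$$
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Phi\,dy)$. Since $w\mathbf S$ is centered with unit variance,
$$D=\tfrac12\|g\|^2+\int\Psi(g)\Phi\,dy,\qquad\Psi(s)=(1+s)\log(1+s)-s-\tfrac12s^2. \tag{3}$$
The last integral is of third order in $g$. If $d_w(\omega)$ is the distance from $\omega$ to the line $\mathbb Rw$, then
$$\mathrm E[e^{\mathrm i\omega\cdot G}\mid w\cdot G=y]=e^{\mathrm iy\,w\cdot\omega}\,e^{-d_w(\omega)^2/2}. \tag{4}$$

So only frequency vectors close to $\mathbb Rw$ matter. Suppose the $v_i$ contain only high frequencies and $w$ lies well inside $\mathcal S_I^\circ$. Then the only surviving term of (2) is the product of all the $v_i$, $i\in I$, and frequency bands at very different scales contribute additively. This motivates the following definition.

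A *packet* $P$ consists of an order $m(P)\in\{2,\dots,K\}$, real even Schwartz functions $a_1,\dots,a_K$, and a point $x\in\mathbb R^K$. Its *profile* on $\mathcal S_I$ is the smooth function
$$f_{P,I}(w)=e^{(w\cdot x)^2/2-\sum_{i\in I}x_i^2}\int_{\mathbb R}\prod_{i\in I}a_i(rw_i)^2\,dr. \tag{5}$$
Given packets $P_k=(m_k,a_{k1},\dots,a_{kK},x_k)$ and weights $c_k\ge0$, $1\le k\le N$, the approximator on $\mathcal S_I$ is
$$f_I=\sum_{k:\,m_k=|I|}c_kf_{P_k,I}. \tag{6}$$

Near the boundary of a face, the discarded terms become much larger than (6). We shall show that they create no local extremum there.

### B. Construction of the sources

Let $\gamma$ be a large fixed number and let $L\to\infty$. Set
$$\epsilon=L^{-\gamma},\qquad\rho_0=L^{-2K},\qquad M=\rho_0^{-5},\qquad T=K^2(4N+K^2),$$
$$\beta_k=2T/m_k+4k,\qquad R_k=M^{\beta_k}.$$
Define $A_k\ge0$ and $\Lambda_m$ by
$$A_k^{2m_k}R_k=c_k\,\epsilon^{2m_k}M^{T/m_k},\qquad\Lambda_m=\tfrac12(2\pi)^{m-1/2}\epsilon^{2m}M^{T/m}. \tag{7}$$

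Fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_M(\xi)=\chi(\xi/M)-\chi(M\xi)$. For each source, define measures on the frequency line by
$$d\nu_{i,0}=\frac\epsilon M\,\mathbf 1_{\{L\le|\omega|\le2L^{2K}\}}\,d\omega,\qquad d\nu_{i,k}=A_k\,(a_{ki}\chi_M)(\omega/R_k)\,e^{-\mathrm i\omega x_{ki}}\,d\omega. \tag{8}$$
The $\beta_k$ are at least $4$ and differ pairwise by at least $4$. Hence frequencies in two different bands of (8) differ in modulus by a factor of at least $M$.

Choose real trigonometric polynomials $h_0,\dots,h_n$ with $\int z^{l'}h_l\Phi=\delta_{ll'}$, each $h_l$ having the parity of $l$. They exist because a nonzero polynomial times $\Phi$ has nonzero Fourier transform. Finally, set
$$\tilde v_i(z)=\sum_{k=0}^N\int e^{\mathrm i\omega z}d\nu_{i,k}(\omega),\qquad v_i=\tilde v_i-\sum_{l=0}^nh_l\int z^l\tilde v_i\Phi,\qquad p_i=\Phi(1+v_i). \tag{9}$$

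### C. Accuracy of the approximator

For $w\in\mathcal S_I^\circ$ with $|I|\ge2$, let $\rho(w)=\min_{i\in I}|w_i|$, and choose an index $j$ attaining the minimum. Write
$$w=u\cos\theta+\sigma e_j\sin\theta,\qquad u\in\mathcal S_{I\setminus\{j\}},\quad\sigma=\pm1,\quad\sin\theta=\rho(w), \tag{10}$$
with $0<\theta\le\pi/4$. Let $\partial_\theta$ denote differentiation along this arc, with $u$ and $\sigma$ fixed.

**Lemma 1.** *Fix the packets, $n$ and $\eta$, and let the weights range over a bounded set. If $\gamma$ is large enough, the following hold uniformly in the weights, for every $I$ with $m=|I|\ge2$.*

*(a) For large $L$, (9) defines $(n,\eta)$-nearly Gaussian sources. The function $D$ is smooth, and its gradient is continuous in the weights. The sources are symmetric if all $x_k=0$. They are also identically distributed if, in addition, $a_{k1}=\dots=a_{kK}$ for every $k$.*

*(b) As $L\to\infty$, $D/\Lambda_m\to f_I$ in $C^2$ on compact subsets of $\mathcal S_I^\circ$.*

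*(c) Fix $c_0>0$. For large $L$, we have $\partial_\theta D<0$ at every point of $\mathcal S_I^\circ$ where $\partial_\theta f_I\le-c_0\theta$.*

Part (c) holds however close $w$ is to the boundary of the face. This is what allows us to identify all the local minima.

## IV. Mixing local minima in nearly Gaussian BSS

We first design the local maxima of the approximator and then transfer them to $D$.

### A. Local maximum points of the approximator

Let $|I|\ge2$ and $\lambda=(w_i^2)_{i\in I}$. On each orthant of $\mathcal S_I^\circ$, $\lambda$ is a coordinate system ranging over the open simplex. Gradients, Hessians and balls below refer to these coordinates.

Call a function on $\mathcal S_I$ *admissible* if it has the form $\psi(\lambda)+h(w)$. Here $\psi$ is smooth on $\mathbb R^I$, and $h$ is smooth, even and compactly supported in $\mathcal S_I^\circ$. If the function is invariant under all sign changes, one can take $h=0$. Every admissible function $f$ satisfies
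$$\partial_\theta f=0\quad\text{at }\theta=0\text{ on every arc (10)}. \tag{11}$$

**Lemma 2.** *Up to additive constants, every admissible function is a limit in $C^2(\mathcal S_I)$ of nonnegative combinations of profiles that satisfy (11). The packets can be taken of order $|I|$, with $a_i=0$ for $i\notin I$, and with $x=0$ when $h=0$. For a function of the form $\sum_{i\in I}\psi(w_i^2)$, one can instead use packets of order $|I|$ with $x=0$ and $a_1=\dots=a_K$.*

**Lemma 3.** *Let $F_I\subset\mathcal S_I^\circ$ be finite, with $F_I=-F_I$. There are an admissible function $f$, constants $c_0,\delta>0$, and disjoint closed balls in $\{\rho>\delta\}$ centered at the points of $F_I$, with the following properties.*

1. *$\partial_\theta f\le-2c_0\theta$ wherever $0<\rho\le\delta$.*
2. *The Hessian of $f$ is negative definite on the balls, and the gradient vanishes at their centers.*
3. *At every point of $\{\rho\ge\delta\}$ not interior to a ball, either the gradient is nonzero or the Hessian has a positive eigenvalue.*

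*Moreover, $f$ is invariant under every signed permutation of the coordinates in $I$ that preserves $F_I$.*

### B. Local minimum points of $H(w\mathbf S)$

**Theorem 2.** *Let $K\ge2$, and let $F\subset\mathcal S$ be finite. The following are equivalent.*

*(i) $F$ is the set of local minimum points of $H(w\mathbf S)$ on $\mathcal S$ for some non-Gaussian sources.*

*(ii) $F=-F$ and $e_1,\dots,e_K\in F$.*

*(iii) For all $n$ and $\eta$, there are $(n,\eta)$-nearly Gaussian sources whose set of local minimum points is exactly $F$, and all these minima are strict.*

*The equivalence also holds for symmetric sources, if (ii) further requires invariance under all sign changes. For $K=2$, it holds for i.i.d. symmetric sources, if (ii) requires invariance under all signed permutations.*

*Proof.* Let $\Gamma$ be the group appearing in (ii) in the case considered. For sources of the corresponding type, $H(w\mathbf S)$ is $\Gamma$-invariant. Corollary 1 therefore gives (i)⇒(ii), and (iii)⇒(i) is immediate. Assume (ii).

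*Step 1: a stable model.* For each $I$ with $|I|\ge2$, apply Lemma 3 to $F_I=F\cap\mathcal S_I^\circ$. This gives a $\Gamma$-invariant family $f=(f^I)_I$.

By compactness, property 3 and the Hessian condition in property 2 persist under small $C^2$ perturbations on $\{\rho\ge\delta\}$. Property 1 persists, with $c_0$ in place of $2c_0$, under small $C^2(\mathcal S_I)$ perturbations that satisfy (11). Indeed, such a perturbation has $\theta$-derivative at most $\theta$ times its $C^2$ norm, up to a constant.

Fix an open convex $C^2$ neighborhood $\mathcal U$ of $f$, modulo constants on each $\mathcal S_I$, on which these statements hold with a uniform margin.

*Step 2: a family of approximators.* For a family $h=(h^I)_I$, let $\mathcal G(h)$ be the list of the gradients of $h^I$ at the points of $F_I$, for all $I$. Let $\mathcal V$ be the vector space of values of $\mathcal G$ on smooth $\Gamma$-invariant families, and put $\ell=\dim\mathcal V$. Multiplying by invariant cutoffs shows that families compactly supported in the faces already give all of $\mathcal V$.

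Choose such families $h_0,\dots,h_\ell$ so that $f+h_l\in\mathcal U$ and the $\mathcal G(h_l)$ are the vertices of a simplex with $0$ in its interior. Recall that $\mathcal G(f)=0$.

By Lemma 2, each $f+h_l$ can be approximated, modulo constants, by a family $\tilde f_l$ of the form (6). A packet chosen for $I$ has zero profile on the other faces of the same size, so the faces do not interfere. In the symmetric case we use packets with $x=0$.

In the i.i.d. case there is only one face to treat. An invariant admissible function on it equals $\psi(w_1^2)$ with $\psi(t)=\psi(1-t)$. It thus equals $\frac12\psi(w_1^2)+\frac12\psi(w_2^2)$, and the last assertion of Lemma 2 applies.

Take the approximations so close that $\tilde f_l\in\mathcal U$ and the simplex with vertices $\mathcal G(\tilde f_l)$ still contains a closed ball $\mathcal B\subset\mathcal V$ centered at $0$.

*Step 3: exact location.* For $\zeta\in\mathcal B$, let $\tau_l(\zeta)$ be its barycentric coordinates in that simplex. Use all the packets together, with the weights that make (6) equal to $\sum_l\tau_l(\zeta)\tilde f_l$. Let $\hat D_\zeta$ be the resulting family $(D|_{\mathcal S_I}/\Lambda_{|I|})_I$.

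By Lemma 1(a), this family is $\Gamma$-invariant and $\mathcal G(\hat D_\zeta)$ is continuous in $\zeta$. By Lemma 1(b), $\mathcal G(\hat D_\zeta)\to\zeta$ uniformly as $L\to\infty$. So for large $L$, the map $\zeta\mapsto\zeta-\mathcal G(\hat D_\zeta)$ sends $\mathcal B$ into itself. Brouwer's theorem gives a $\zeta$ with $\mathcal G(\hat D_\zeta)=0$. If $\ell=0$, this holds trivially. Fix the corresponding sources.

*Step 4: no other minima.* For large $L$, Lemma 1 and Step 1 give the following on each $\mathcal S_I^\circ$ with $|I|\ge2$.

- $D$ has no critical point in $\{\rho\le\delta\}$, by Lemma 1(c).
- On each ball, $D$ is strictly concave, and its gradient vanishes at the center by Step 3.
- Everywhere else, property 3 excludes a local maximum.

The local maxima of $D$ on the face are therefore exactly the points of $F_I$, and they are strict. Corollary 1 shows that these points and the $\pm e_j$ are exactly the local minima of $H(w\mathbf S)$ on $\mathcal S$, and that all are strict. ∎

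*Example 3.* For $K=2$, any direction $w^*$ off the axes can be the only mixing minimum, up to sign. Thus the pairing of minima at opposite angles, shown in [2] for strongly multimodal sources, is not a general property.

The same lemmas describe the shape of the contrast.

**Theorem 3.** *Let $f$ be smooth and even on $\mathcal S$, and let $\mathcal C\subset\mathcal S$ be a compact set on which no coordinate vanishes. For all $n$, $\eta$ and $\delta>0$, there are $(n,\eta)$-nearly Gaussian sources and constants $\alpha\in\mathbb R$, $\Lambda>0$ such that*
$$\Big\|\frac{H(w\mathbf S)-\alpha}{\Lambda}-f\Big\|_{C^2(\mathcal C)}<\delta .$$
*If $f=\sum_i\psi(w_i^2)$ with $\psi$ smooth, the sources can be taken i.i.d. and symmetric.*

*Proof.* After multiplication by an even cutoff equal to $1$ near $\mathcal C$, the function $-f$ is admissible. In the additive case it is admissible already. Apply Lemma 2 with $I=\{1,\dots,K\}$, and then Lemma 1(a),(b). ∎

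## V. Complementary observations

### A. Identically distributed sources and descent methods

**Corollary 2.** *For any $K$, $n$, $\eta$ and $\delta>0$, each of the following can be achieved with i.i.d. symmetric $(n,\eta)$-nearly Gaussian sources.*

*(a) There is a local minimum within distance $\delta$ of each point of a given finite subset of $\mathcal S$.*

*(b) For initial points outside a set of normalized measure $\delta$, no continuous path along which $H(w\mathbf S)$ is nonincreasing reaches a source.*

*Proof.* For (a), move the points slightly off the coordinate hyperplanes. Choose $\psi$ with a strict local minimum at each of their squared coordinates. Each point is then a strict local minimum of $\sum_i\psi(w_i^2)$. A sufficiently close uniform approximation has a local minimum nearby, so Theorem 3 applies.

For (b), apply Theorem 3 with error $1/3$ on $\mathcal C=\{\prod_iw_i^2\ge c\}$, with $\psi=-\log$ on $[c,1]$. At the boundary of $\mathcal C$, the function $f$ exceeds its values on $\{\prod_iw_i^2\ge ec\}$ by at least $1$. A descending path starting in the latter set cannot reach that boundary. The measure of that set tends to $1$ as $c\to0$. ∎

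### B. Note on the symmetric contrast

Let $\mathbf W=\mathbf{BA}$ have rows $w_k$. Then
$$C(\mathbf B)=\sum_kH\Big(\frac{w_k}{|w_k|}\mathbf S\Big)+\log\frac{\prod_k|w_k|}{|\det\mathbf W|}+\log|\det\mathbf A| .$$
By Hadamard's inequality, the middle term is minimal when $\mathbf W$ is orthogonal. Given finitely many orthogonal matrices, include all their rows in the set $F$ of Theorem 2. Every one of these matrices then gives a local minimum of $C$, with or without an orthogonality constraint.

## VI. Conclusion

The finite sets of local minima of the entropy contrast have been classified for every number of non-Gaussian sources. The source directions are always present, and the mixing directions are arbitrary up to sign. Unimodality, strong log-concavity and closeness to the Gaussian impose no further restriction.

We have not classified infinite sets of minima. For i.i.d. symmetric sources with $K\ge3$, we obtain Corollary 2 but no exact classification. The minima constructed here are also very shallow: they rule out general guarantees, but say nothing about how often an algorithm fails on typical data.

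## Appendix: Proofs of Lemmas

### Proof of Lemma 1

Write $O^*(X)$ for a quantity bounded by $CL^CX$, where $C$ does not depend on $L$, $\gamma$ or the weights. Call a quantity *negligible* if it is $O(L^{-q})$ for every $q$. A negligible quantity is eventually smaller than any fixed power of $\epsilon$.

**Step 1: part (a).** By (7), $A_k=O(\epsilon)$. Thus each measure in (8) has total variation $O^*(\epsilon)$ and is supported on frequencies of size $O^*(1)$.

The integral $\int z^le^{\mathrm i\omega z}\Phi(z)dz$ is a polynomial times $e^{-\omega^2/2}$, and all frequencies satisfy $|\omega|\ge L$. So the correction coefficients in (9) are negligible.

It follows that $v_i$ is real and that its derivatives of order $0,\dots,n$ are $O^*(\epsilon)$, uniformly in $z$. By construction, $\int z^lv_i\Phi=0$ for $l\le n$. Also $v_i\ne0$, because its frequency measure has a nonzero absolutely continuous part. For large $\gamma$, the sources are therefore nearly Gaussian, and $|g|\le1/2$ by (2).

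The symmetry assertions are clear from (8) and (9). Smoothness and continuity follow by differentiating under the integrals in (3) and (4).

**Step 2: expansion into terms.** Fix $I$ and discard the coordinates outside $I$. Put $\nu_{i,*}=\delta_0$. For $\kappa\in\{*,0,1,\dots,N\}^I$, let $|\kappa|$ be the number of entries different from $*$, and let $\nu_\kappa=\bigotimes_i\nu_{i,\kappa_i}$. For $|\kappa|\ge1$, define
$$g_\kappa(w,y)=\int e^{\mathrm iy\,w\cdot\omega}e^{-d_w(\omega)^2/2}\,d\nu_\kappa(\omega).$$

Define the *size* of a function of $(w,y)$, at $w$, as the supremum over $y$ of its $w$-derivatives of order at most $2$, divided by $1+y^2$. By (2) and (4), $g=\sum_\kappa g_\kappa$ up to a function of negligible size, which comes from the moment corrections.

Each $w$-derivative of the integrand costs a factor $O^*(1+|y|)$. Hence $g_\kappa$ has size $O^*(\epsilon^{|\kappa|})$. Its size is negligible if $d_w\ge\sqrt L$ on the support of $\nu_\kappa$. For $i\neq j$ with $w_i\neq0$, we have
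$$d_w(\omega)\ge\frac{|\omega_jw_i-\omega_iw_j|}{\sqrt{w_i^2+w_j^2}} .$$
So $g_\kappa$ has negligible size in each of the following cases.

- **(N1)** $\kappa_i=*\ne\kappa_j$, and either $|w_i|\ge|w_j|$ with $w_i\ne0$, or $|w_i|\ge L^{-1/2}$. Here $\omega_i=0$ and $|\omega_j|\ge L$.
- **(N2)** $\rho(w)\ge\rho_0$, and $\kappa$ has two distinct entries different from $*$. Here $|\omega_j|\ge M|\omega_i|$ and $|\omega_i|\ge L$ for some $i,j$, so $d_w\ge L(M\rho_0-1)$.

Integration in $y$ gives
$$\langle g_\kappa,g_{\kappa'}\rangle=\iint e^{-\frac12[d_w(\omega)^2+d_w(\omega')^2+(w\cdot(\omega-\omega'))^2]}\,d\nu_\kappa(\omega)\,d\overline{\nu_{\kappa'}}(\omega'). \tag{12}$$
The kernel is at most $e^{-|\omega-\omega'|^2/4}$. If $\kappa\ne\kappa'$, the two supports are at distance at least $L$. We obtain:

- **(N3)** For $\kappa\ne\kappa'$, $\langle g_\kappa,g_{\kappa'}\rangle$ is negligible in $C^2(\mathcal S_I)$.

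**Step 3: the terms with $|\kappa|=m$.** Let $\bar g=\sum_{|\kappa|=m}g_\kappa$. We claim that
$$\tfrac12\|\bar g\|^2=\Lambda_m\,[f_I+O(\rho_0^2)]\quad\text{in }C^2\text{ on }\{\rho\ge\rho_0\}. \tag{13}$$
By (N2) and (N3), it suffices to sum $\frac12\|g_\kappa\|^2$ over the constant indices $\kappa=(k,\dots,k)$.

For $k=0$, formula (12) bounds the $C^2$ norm by $C(\epsilon L^{2K}/M)^{2m}L^{8K}$. This is $O(\Lambda_m\rho_0^2)$.

Let $k\ge1$ and drop the subscript $k$. Put $a(\xi)=\prod_ia_i(\xi_i)$ and $\tilde a(\xi)=\prod_i(a_i\chi_M)(\xi_i)$. In (12), substitute $\omega=Rrw+\zeta$ and $\omega'=(Rr+s)w+\zeta'$, with $\zeta,\zeta'\perp w$. This gives
$$\|g_\kappa\|^2=A^{2m}R\int\tilde a\Big(rw+\frac\zeta R\Big)\,\tilde a\Big(rw+\frac{sw+\zeta'}R\Big)\,e^{\mathrm ix\cdot(sw+\zeta'-\zeta)}\,e^{-\frac12(s^2+|\zeta|^2+|\zeta'|^2)}\,d\zeta\,d\zeta'\,ds\,dr .$$

To differentiate in $w$, express $\zeta$ and $\zeta'$ in a smooth local orthonormal frame of $w^\perp$. For every $q$, we have $|\partial^\alpha\tilde a(\xi)|\le C_{\alpha,q}M^{|\alpha|}(1+|\xi|)^{-q}$. By the mean value theorem, replacing both arguments of $\tilde a$ by $rw$ changes the integral by $O(M^3/R)=O(\rho_0^2)$ in $C^2$. The Gaussian integral in $(s,\zeta,\zeta')$ then equals $(2\pi)^{m-1/2}e^{(w\cdot x)^2/2-\sum_{i\in I}x_i^2}$.

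Next, $\tilde a(rw)^2-a(rw)^2$ and its derivatives vanish unless $|r|\le2/(M\rho_0)$ or $|r|\ge M$. On the first range, the $w$-derivatives of order at most $2$ are $O((1+M|r|)^2)=O(\rho_0^{-2})$. That range therefore contributes $O(M^{-1}\rho_0^{-3})=O(\rho_0^2)$. The second range contributes a negligible amount. Thus
$$\|g_\kappa\|^2=(2\pi)^{m-1/2}A_k^{2m}R_k\,[f_{P_k,I}+O(\rho_0^2)]\quad\text{in }C^2 .$$

If $m_k=m$, then (7) gives the desired contribution to (13). If $m_k\ne m$, put $\mu=1/m-1/m_k$, so that $|\mu|\ge K^{-2}$. By (7),
$$A_k^{2m}R_k=c_k^{m/m_k}\epsilon^{2m}M^{T/m}M^{m(4k\mu-T\mu^2)} .$$
The choice of $T$ gives $4k\mu-T\mu^2\le-K^2|\mu|\le-1$. This contribution is $O(\Lambda_m\rho_0^2)$, which proves (13).

**Step 4: part (b).** On a compact subset of $\mathcal S_I^\circ$, (N1) shows that $g-\bar g$ has negligible size. So $g$ has size $O^*(\epsilon^m)$. For $|s|\le1/2$ and $l\le2$, we have $|\Psi^{(l)}(s)|\le C|s|^{3-l}$. The last term of (3) is therefore $O^*(\epsilon^{3m})$ in $C^2$. For large $\gamma$ this is $o(\Lambda_m)$, and (13) gives (b).

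**Step 5: the derivative near the boundary.** Consider the arc (10), with the angle $\vartheta$ running over $[0,\theta]$. Along it, $j$ remains an index of a smallest coordinate. Split $g=g^\circ+b$, where $g^\circ$ is obtained from (2) by replacing $v_j$ with $0$. With $Z$ standard Gaussian,
$$g^\circ=\mathrm E\,g(u,y\cos\vartheta-Z\sin\vartheta),$$
$$b=\mathrm E\big[\{1+g(u,y\cos\vartheta-Z\sin\vartheta)\}\,v_j(\sigma y\sin\vartheta+\sigma Z\cos\vartheta)\big].$$
We have $\mathrm Ev_j(Z)=0$ and $\mathrm Ev_j'(Z)=\mathrm E[Zv_j(Z)]=0$. Hence
$$b=\partial_\vartheta b=\partial_\vartheta g^\circ=0\quad\text{at }\vartheta=0,\text{ for every }y. \tag{14}$$

Up to negligible size, $g^\circ$ is the sum of the terms with $\kappa_j=*$, and $b$ is the sum of the others. By (N1), $b-\bar g$ has negligible size along the arc. In particular, $b$ has size $O^*(\epsilon^m)$.

Now differentiate
$$D=\tfrac12\|g^\circ\|^2+\langle g^\circ,b\rangle+\tfrac12\|b\|^2+\int\Psi(g)\Phi$$
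at $\vartheta=\theta$, term by term.

- Let $\alpha_l$ be the orthonormal Hermite coefficients of $g(u,\cdot)$, so that $\alpha_0=0$. Mehler's formula gives $\|g^\circ\|^2=\sum_{l\ge1}\alpha_l^2\cos^{2l}\vartheta$. Hence $\partial_\theta\frac12\|g^\circ\|^2\le-\theta\|g^\circ\|^2$.
- By (N3), $\langle g^\circ,b\rangle$ has a negligible second derivative along the arc. By (14), its first derivative is $\theta$ times a negligible quantity.
- Similarly, (14) gives $\partial_\theta\frac12\|b\|^2=\theta\,O^*(\epsilon^{2m})$.
- By (14), $|\partial_\theta g|\le\theta\,O^*(\epsilon)(1+y^2)$. Use $|\Psi'(g)|\le g^2$ and split the integral at $|y|=L$. The derivative of the last term is then at most $\theta[O^*(\epsilon)\|g\|^2+\text{negligible}]$.

Since $\|g\|^2\le2\|g^\circ\|^2+O^*(\epsilon^{2m})$, for large $\gamma$ and $L$ we obtain
$$\theta^{-1}\partial_\theta D\le-\tfrac12\|g^\circ\|^2+\theta^{-1}\partial_\theta\tfrac12\|b\|^2+O^*(\epsilon^{2m+1}). \tag{15}$$

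**Step 6: part (c).** Suppose first that $\rho(w)\ge\rho_0$ and $\partial_\theta f_I\le-c_0\theta$. By (13) and $\theta\ge\rho_0$, the middle term of (15) is at most $\Lambda_m(-c_0+O(\rho_0))$. Since $\Lambda_m\ge\epsilon^{2m}$, the right side of (15) is negative for large $\gamma$ and $L$.

Now suppose $\rho(w)<\rho_0$. There is an $r\in\{L^2,L^4,\dots,L^{2K}\}$ for which no $r|w_i|$ lies in $(1,L+1)$. Indeed, each coordinate excludes at most one of these $K$ values, and the largest coordinate excludes none.

Set $\kappa_i=0$ if $r|w_i|\ge L+1$, and $\kappa_i=*$ otherwise. Since $r|w_j|<1$, we have $\kappa_j=*$, and $1\le|\kappa|\le m-1$. The measure $\nu_\kappa$ is positive and gives mass $(2\epsilon/M)^{|\kappa|}$ to the cube $\{\max_i|\omega_i-rw_i|\le1\}$. For $\omega,\omega'$ in this cube, the kernel in (12) is at least $e^{-3m}$. By (N3),
$$\|g^\circ\|^2\ge e^{-3m}(\epsilon/M)^{2m-2}-\text{negligible}.$$
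The other terms in (15) are $O^*(\epsilon^{2m})$. As $M$ does not depend on $\gamma$, the right side of (15) is again negative for large $\gamma$ and $L$. ∎

### Proof of Lemma 2

Take $a_i=0$ for $i\notin I$ until the last paragraph.

*Functions $\psi(\lambda)$.* Approximate $\psi$ in $C^2$ by a polynomial, and make it homogeneous of some degree $d$ using $\sum_i\lambda_i=1$. Adding a large multiple of $(\sum_i\lambda_i)^d=1$ makes all its coefficients nonnegative.

It remains to approximate a monomial $\prod_i\lambda_i^{n_i}$. Take $x=0$ and $a_i(\xi)=(\xi^{2n_i}+t)^{1/2}e^{-\xi^2/2}$ with $t>0$. As $t\to0$, the profile tends in $C^2$ to a positive multiple of the monomial. These profiles are even in each coordinate, so they satisfy (11).

*The part $h$.* Put $\Pi(w)=\prod_{i\in I}w_i^4$. For $a_i(\xi)=\xi^2e^{-\xi^2/2}$, the profile is a positive multiple of $\Pi(w)e^{(w\cdot x)^2/2}$, which satisfies (11).

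Choose $C$ so that the smooth even function $\tilde h=h/\Pi+C$ is positive. Consider
$$Z_t^{-1}\int_{\mathcal S_I}e^{t(w\cdot z)^2}\,\tilde h(z)\,dz,$$
where $Z_t$ normalizes the kernel. As $t\to\infty$, the kernel concentrates at $\pm w$. The integral operator commutes with rotations, and rotational derivatives of even functions are even. The convergence to $\tilde h$ therefore holds in $C^2$.

For fixed $t$, Riemann sums converge in $C^2$. Hence $h+C\Pi$ is a limit of nonnegative combinations of profiles, with $x=\sqrt{2t}\,z$. Apply the first part to $\psi-C\Pi$ and add.

*Additive functions.* By approximation in $C^2[0,1]$, we may assume that $\psi$ is a polynomial with positive leading coefficient. Matching coefficients gives an even polynomial $q$, bounded below, with $\int e^{-r^2}q(rw)\,dr=\psi(w^2)$. For small $t>0$, take $x=0$ and, for every $i$,
$$a_i(\xi)=e^{-\xi^2/2}\sqrt{1+tq(\xi)} .$$
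The profile is $\sqrt\pi+t\sum_{i\in I}\psi(w_i^2)+O(t^2)$ in $C^2$. Give it the weight $1/t$ and let $t\to0$. ∎

### Proof of Lemma 3

Start from $f_0=\sum_i\lambda_i^2$, whose Hessian is twice the identity. Along (10),
$$\partial_\theta f_0=-4\sin\theta\cos\theta\Big(\cos^2\theta\sum_iu_i^4-\sin^2\theta\Big).$$
Since $\sum_iu_i^4\ge1/K$, this is at most $-2c_0\theta$ for small $\theta$ and a suitable $c_0>0$.

Choose a smooth function $\varphi$ on $[0,\infty)$ such that $\varphi(s)=1-s^2$ on $[0,1/3]$, $\varphi'<0$ on $(0,1)$, $\varphi''\ge0$ on $[2/3,1]$, and $\varphi=0$ on $[1,\infty)$. For each point of $F_I$, with coordinates $\lambda^*$, add to $f_0$ on the orthant of that point the function
$$\varphi(s)-\chi(6s)\,\nabla f_0(\lambda^*)\cdot(\lambda-\lambda^*),\qquad s=|\lambda-\lambda^*|/r_0 .$$
For small $r_0$, these additions have disjoint compact supports in $\mathcal S_I^\circ$. The resulting function $f$ is admissible and has the stated invariance. Moreover, for small $r_0$:

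- On the ball $s\le1/3$, the Hessian is $-2r_0^{-2}\mathrm{Id}+O(r_0^{-1})$, and the gradient vanishes at $\lambda^*$.
- On $1/3\le s\le2/3$, the gradient has norm at least $r_0^{-1}\min_{[1/3,2/3]}|\varphi'|-O(1)>0$.
- On $2/3\le s\le1$, the radial second derivative is at least $2$.
- Outside the supports, $f=f_0$.

Finally, choose $\delta$ so small that the supports lie in $\{\rho>\delta\}$ and the bound on $\partial_\theta f_0$ holds for $\rho\le\delta$. Properties 1–3 follow. ∎
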